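# Reachability and Büchi games need not have positional Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does every multiplayer reachability game on a finite graph have a Nash equilibrium in pure memoryless (positional) strategies? We show that the answer is no, and that it is also no for Büchi games. This settles a question of Main for both classes, and implies that deciding existence is NP-complete. If Büchi and co-Büchi objectives are mixed, there is a counterexample with seven vertices. The constructions reverse the "send the deviator back" argument of Boros, Franciosa, Gurvich and Vyalyi. Used in its original direction, the same idea gives a short proof of the bi-shortest path conjecture.

## 1. Introduction

Several players move a token along the edges of a finite digraph. Each wants to visit a target at least once (*reachability*), infinitely often (*Büchi*), never (*safety*), or finitely often (*co-Büchi*). Positional strategies suffice in the zero-sum versions of these games. We ask whether they suffice for a Nash equilibrium (NE) from a given initial vertex.

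### Previous results

- Pure finite-memory equilibria always exist, and two-player parity games have positional ones [6, 15].
- Main [13] showed that, with $n$ players, $n^2$ memory states suffice in reachability games and $|V|+n^2+n$ suffice in Büchi games. He states as an open question whether positional equilibria always exist in these games and in their safety, co-Büchi and shortest-path variants.
- Alluwaym, Main and Schewe [1] proved in 2026 that *randomised* memoryless equilibria exist for every mixture of the four objectives. They also showed that mixing reachability with safety, or Büchi with co-Büchi, can rule out positional *subgame-perfect* equilibria. Their example without a memoryless *Nash* equilibrium uses more general Muller objectives.
- Other known counterexamples use chance moves [9, 12] or more than two payoff levels [4, 8].

Kehagias [10] states an existence theorem for a class of reachability/safety games. Theorem 1 shows that such a statement cannot cover the standard model of [1, 13], in which play continues after a target is visited.

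### New results

**Theorem 1.** *There is a finite reachability game with no positional NE, and there is a finite Büchi game with no positional NE. In both, each player has a choice at only one vertex.*

These games are enormous. With two types of objectives, small examples exist. They strengthen the result of [1] from subgame-perfect to Nash equilibria.

**Theorem 2.** *There are games with no positional NE that have*

*(a) four Büchi players, two co-Büchi players and seven vertices (with targets on edges);*

*(b) twelve reachability players and two safety players.*

**Corollary 3.** *(a) Deciding whether a reachability game, or a Büchi game, has a positional NE is NP-complete, even for a sufficiently large fixed number of players.*

*(b) A positional NE need not exist when each player minimises the number of steps taken to reach his target.*

Section 8 proves the bi-shortest path conjecture. We do not settle Main's question for games with only safety objectives or only co-Büchi objectives. Nor do we determine the least number of players in a counterexample.

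### Method

Boros, Franciosa, Gurvich and Vyalyi [3] construct positional equilibria of shortest path games on symmetric digraphs. They fix a play and let the vertices next to it send the token back, to the earliest part of the play they can reach. One positional rule then punishes all deviators, with no need to remember who deviated.

We turn this mechanism into an obstruction. We choose targets for which sending a deviator back is the *only* punishment. We then make the return routes of two players meet at a vertex that can serve only one of them (Section 3).

This rules out all "monochromatic" plays. Two players with avoidance objectives can rule out all other plays (Section 4). The tension between players who want the token to stray and players who want to confine it also appears in the example of [1]. For Theorem 1, we replace the two avoiders by trees of reachability or Büchi players (Sections 5 and 6).

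## 2. Conventions

A game consists of a finite digraph without sinks, an owner for each vertex, a start vertex, and an objective for each player. Targets are sets of *edges*, and parallel edges are allowed. Subdividing every edge gives an equivalent game on a simple digraph with vertex targets.

A *profile* chooses one outgoing edge at every vertex. Its *play* is a path from the start followed by a simple cycle that repeats forever. The profile is a NE if no losing player can win by changing only his own strategy. All profitable deviations exhibited below are positional, so it does not matter whether deviators may use memory.

If the edge at a vertex $v$ of the play is switched, the new play still reaches $v$. We use this fact without comment.

## 3. Colliding return routes

### Rows and blocks

A *row* $r$ consists of two vertices $x_r,y_r$, called *cells*. Each cell has exactly two outgoing edges, an *a-edge* and a *b-edge*. The a-edge of $x_r$ leads to $y_r$. The a-edge of $y_r$ is the *closing edge* of the row.

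A *block* has $g$ *groups* of $N$ rows each, and further vertices $\alpha,\beta_1,\dots,\beta_g$, called *routers*. Its remaining edges are as follows.

- The router $\alpha$ has an edge to $x_r$ for every row $r$ of the block.
- The router $\beta_j$ has an edge to every cell of group $j$.
- All b-edges of group $j$ lead to $\beta_{j+1}$, with indices modulo $g$.

We use two graphs.

- **$G_1(N)$** is one block with $g=2$. All closing edges lead to $\alpha$, which is the start.
- **$G_2(N)$** has two blocks with $g=3$. The closing edges of each block lead to the router $\alpha$ of the *other* block. The start is one more router $s$, with an edge to every cell.

For example, $G_1(1)$ is the following graph, with a-edges listed first at the cells:

$$
\begin{array}{lll}
\alpha\to x_1,x_2 & \beta_1\to x_1,y_1 & \beta_2\to x_2,y_2\\
x_1\to y_1,\beta_2 & y_1\to\alpha,\beta_2 &\\
x_2\to y_2,\beta_1 & y_2\to\alpha,\beta_1 &
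\end{array}
$$

An *expansion* replaces the edges leaving each router by a finite out-tree rooted at that router. Every leaf is identified with one of the router's former successors. Edges into leaves are called *exits*, and several exits may lead to the same cell. The original graph counts as an expansion of itself.

### Colourings and passages

A *colouring* chooses an edge at every cell. A row is an *a-row* if both of its cells choose their a-edges, and a *b-row* otherwise.

The *run* of a colouring from a cell is the sequence of edges followed until the row has been left. It is one of the following:

- an *a-run*, which has only a-edges;
- a *b-run*, which is a single b-edge;
- a *mixed run*, which is the a-edge of $x_r$ followed by the b-edge of $y_r$.

Under a profile, each router *selects* the cell reached through its tree, and hence also a row. The router's *passage* is this tree path followed by the run from the selected cell. Every passage ends at a router, and the play is a concatenation of passages. A play or cycle is *monochromatic* if it has no a-edge or has no b-edge.

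### The cell players

Every cell has its own player. Let $z$ be a cell in row $r$ and group $j$ of a block with routers $\alpha,\beta_1,\dots,\beta_g$. The target of $z$ consists of:

- **(T1)** the exits of $\alpha$ that lead to rows other than $r$;
- **(T2)** the exits of $\beta_j$ that lead to cells other than $z$;
- **(T3)** the a-edges of the other groups of its block;
- **(T4)** the b-edges of the other block, if there is one;
- **(T5)** the b-edge of $y_r$, if $z=x_r$.

**Lemma 4.** *In each of the following cases, some cell player has a profitable deviation.*

*(a) The graph is an expansion of $G_1(N)$, the cell players have Büchi objectives, and the cycle of the play is monochromatic.*

*(b) The graph is an expansion of $G_2(N)$, the cell players have reachability objectives, and the whole play is monochromatic.*

*Proof of (a).* Suppose the cycle has no b-edge. Then it is the passage of $\alpha$ through an a-row $r$, say in group 1, and both cells of $r$ lose. Choose a cell $z$ of $r$ that $\beta_1$ does not select, and switch it to its b-edge.

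Now the passage of $\alpha$ ends at $\beta_2$. A cycle avoiding $\alpha$ alternates between $\beta_1$ and $\beta_2$. So the new cycle contains $\beta_2$. If the run of $\beta_2$ has an a-edge, then $z$ wins by (T3). Otherwise the cycle continues to $\beta_1$, and $z$ wins by (T2).

Suppose instead that the cycle has no a-edge. Then it contains exactly one cell from each group, and both lose. One of them, say $z$ in row $r$ and group $j$, lies in a row that $\alpha$ does not select. Switch $z$ to its a-edge.

If $z=x_r$ and $y_r$ chooses its b-edge, then that edge joins the cycle and $z$ wins by (T5). Otherwise the passage of $\beta_j$ now ends at $\alpha$, while that of $\beta_{3-j}$ still ends at $\beta_j$. So the new cycle contains $\alpha$, and $z$ wins by (T1).

*Proof of (b).* Suppose the play has no b-edge. Consider the block that does not contain the cell selected by $s$. The play visits exactly one row $r$ of this block, namely the row selected by its router $\alpha$. Both cells of $r$ lose.

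Let $r$ be in group $j$. Choose a cell $z$ of $r$ that $\beta_j$ does not select, and switch it to its b-edge. The token then either takes an a-edge in group $j+1$ or $j+2$, or arrives at $\beta_j$. So $z$ wins by (T3) or (T2).

Suppose instead that the play has no a-edge. Then it stays in one block. Consider the two groups of this block that do not contain the cell selected by $s$. The play visits exactly one cell in each, and both cells lose. One of them, $z$, lies in a row not selected by the block's router $\alpha$. Switch $z$ to its a-edge.

Either $z$ wins at once by (T5), or the token enters the other block. There it either takes a b-edge or returns to $\alpha$. So $z$ wins by (T4) or (T1). ∎

## 4. Proof of Theorem 2

Add a player $A$, who owns the routers $\alpha$ and wants to avoid b-edges. Add a player $B$, who owns the routers $\beta_j$ and wants to avoid a-edges.

**(a)** Use $G_1(1)$, with co-Büchi objectives for $A,B$ and Büchi objectives for the four cells. Fix a profile.

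If there is an a-row, then $A$ can win by selecting it. Otherwise each row has a cell that chooses its b-edge, and the passage of $\alpha$ ends at some $\beta_j$. Then $B$ can win by selecting those cells.

In a NE, therefore, $A$ or $B$ wins. The cycle is then monochromatic, contrary to Lemma 4(a).

**(b)** Use $G_2(1)$, with safety objectives for $A,B$ and reachability objectives for the twelve cells. Expand $s$ into a tree in which $B$ picks a block, then $A$ picks a row of that block, and then $B$ picks a cell of that row. Fix a profile.

If both blocks have an a-row, then $A$ can win by always choosing these rows. Otherwise, in some block, every row has a cell that chooses its b-edge. Then $B$ can win by choosing this block and always choosing these cells.

The play of a NE is therefore monochromatic, contrary to Lemma 4(b). ∎

## 5. Selectors

A reachability player cannot directly replace $A$ or $B$. His target might be visited elsewhere on the play, leaving him indifferent. We instead use a tree of players with small targets. For every unwanted choice, some player on the chosen branch will be losing and able to win.

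From now on, $N=12\cdot10^8$. Both graphs have at most 9 routers and at most $12N$ cells.

Fix a router, and let $L$ be its set of successors in the unexpanded graph. A *situation* is a triple $d=(z_d,\kappa_d,R_d)$, where

- $z_d\in L$;
- $\kappa_d$ is a colouring of all cells;
- $R_d$ is a set of at most 9 rows that includes the row of $z_d$.

A profile on any expansion gives the router a situation: the cell it selects, the profile's colouring, and the set of rows selected by all the routers. The play visits no row outside this set.

The *run of $d$* is the run of $\kappa_d$ from $z_d$. We say that $d$ *contradicts* $d'$ if the run of $\kappa_d$ from $z_{d'}$ differs from the run of $d'$. No situation contradicts itself.

A *knot* is a nonempty set $S$ of situations such that:

- **(K1)** for distinct $d,d'\in S$, the row of $z_{d'}$ is not in $R_d$;
- **(K2)** every member of $S$ contradicts some member of $S$.

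**Lemma 5.** *Let $\Lambda$ be a nonempty set of situations with pairwise distinct cells $z_d$. If every member of $\Lambda$ contradicts at least $N/12$ members of $\Lambda$, then $\Lambda$ contains a knot.*

*Proof.* We have $N/12\le|\Lambda|\le12N$. Draw $d_1,\dots,d_k$ independently and uniformly from $\Lambda$, with $k=1500$.

The probability that $d_i$ contradicts none of the other samples is at most $(1-1/144)^{k-1}$. For $i\ne j$, the probability that the row of $z_{d_j}$ belongs to $R_{d_i}$ is at most $18/|\Lambda|\le216/N$. Since

$$k\,e^{-(k-1)/144}+216k^2/N<0.05+0.41<1,$$

some sample avoids all these events. It forms a knot. ∎

Let $F$ be a set of situations, called *forbidden*. A *transversal* chooses, for every $z\in L$, a forbidden situation $d(z)$ whose cell is $z$. Call $F$ *admissible* if it has a transversal and every transversal contains a knot.

**Lemma 6 (selector lemma).** *If $F$ is admissible, the router can be expanded into a finite tree, with a knot $S_v$ and an edge set $T_v$ at each inner vertex $v$, so that the following holds however the other routers are expanded.*

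*Suppose the play of a profile visits the router and the router's situation $d$ is forbidden. Then its passage contains a tree vertex $v$ with $d\in S_v$ such that*

1. *the play contains no edge of $T_v$;*
2. *switching the edge at $v$ can produce a new passage that contains an edge of $T_v$.*

*Proof.* **The tree.** Consider all finite trees built by two rules.

- A single leaf labelled by some $z\in L$ is a tree.
- Given a knot $S$ and trees $\tau_d$ for $d\in S$, join a new root $v$ to disjoint copies of them. Label the edge to $\tau_d$ by $d$, and put $S_v=S$.

For such a tree $\tau$, let $U(\tau)$ be the set of $d\in F$ for which some path from the root to a leaf labelled $z_d$ has no edge labelled $d$. For a single leaf $z$, this is the set of all forbidden situations with cell $z$. For a tree built by the second rule,

$$U(\tau)\subseteq\bigcup_{d\in S}\bigl(U(\tau_d)\setminus\{d\}\bigr).\tag{1}$$

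We claim that $U(\tau)=\varnothing$ for some $\tau$. (This is an instance of the completeness of hyper-resolution [14].) Suppose not. Since $F$ is finite, there is an inclusion-minimal set $H\subseteq F$ that meets every $U(\tau)$.

Applying this to single leaves shows that $H$ contains a transversal, and hence a knot $S$. By minimality, for each $d\in S$ there is a tree $\tau_d$ with $U(\tau_d)\cap H=\{d\}$. Join these trees by the second rule. By (1), the resulting set $U(\tau)$ misses $H$, a contradiction.

Use a tree with $U(\tau)=\varnothing$. It is not a single leaf, because $F$ has a transversal.

**The targets.** For every $d\in S_v$, put the following edges into $T_v$:

- (i) all exits in the branch labelled $d$ at $v$ that lead to a cell other than $z_d$;
- (ii) at each cell on the run of $d$, the edge that $\kappa_d$ does not choose.

**The two properties.** Suppose the router is visited and has the forbidden situation $d$. Its tree path ends at $z_d$. As $U(\tau)$ is empty, this path leaves some vertex $v$ by an edge labelled $d$.

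The tree is entered only at its root, so the play uses just one of its exits. That exit is in branch $d$ and leads to $z_d$, so it is not of kind (i). The edges of kind (ii) contributed by $d$ are not chosen by the profile. Those contributed by other members of $S_v$ lie in rows outside $R_d$, by (K1), and the play does not visit these rows. This proves property 1.

By (K2), $d$ contradicts some $d'\in S_v$. Switch $v$ to the edge labelled $d'$. If the new tree path ends at a cell other than $z_{d'}$, its exit is of kind (i). Otherwise the ensuing run differs from the run of $d'$, and the first edge where it differs is of kind (ii). This proves property 2. ∎

### The forbidden sets

Under a colouring, call a group *a-rich* if it has at least $N/3$ a-rows, and *b-rich* if it has at least $N/3$ b-rows. Every group is a-rich or b-rich. We define four sets of situations. In each, richness refers to the situation's own colouring.

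- **$F_\alpha$**, at a router $\alpha$: the run is not an a-run, and some group of the block is a-rich.
- **$F_\beta$**, at a router $\beta_j$: the run is not a b-run, and group $j$ is b-rich.
- **$F'_\beta$**, at a router $\beta_j$: either the run is mixed, or it is an a-run and group $j$ is b-rich.
- **$F_s$**, at the router $s$ of $G_2(N)$: all situations *except* the following two kinds.
  - The run is an a-run, and each block has an a-rich group.
  - The run is a b-run, in a block whose three groups are all b-rich.

**Lemma 7.** *All four sets are admissible.*

*Proof.* Each set has a transversal. For $F_\alpha$, colour the row of the given cell with b and everything else with a. For the other sets, do the opposite.

Now fix a transversal $(d(z))_{z\in L}$. It suffices to find a subset $\Lambda$ as in Lemma 5.

**The sets $F_\alpha$ and $F_\beta$.** Take the whole transversal. For $F_\alpha$, no member has an a-run, but each member's colouring has at least $N/3$ a-rows $r$ in the block. It contradicts $d(x_r)$ for each of them. For $F_\beta$, no member has a b-run, but each member's colouring chooses the b-edge at $N/3$ or more cells $z\in L$. It contradicts $d(z)$ for each of them.

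**A step common to $F'_\beta$ and $F_s$.** Here $L$ consists of whole rows. Say that such a row $r$ has

- *type a* if $d(x_r)$ has an a-run;
- *type b* if it does not have type a, and $d(x_r)$ or $d(y_r)$ has a b-run;
- *type m* otherwise.

In a row of type m, $d(x_r)$ has a mixed run and $d(y_r)$ has an a-run. These runs use different edges at $y_r$, so every situation contradicts at least one of the two.

If at least $N/12$ rows have type m, let $\Lambda$ consist of both situations from each such row. We may therefore assume that fewer than $N/12$ rows have type m.

**The set $F'_\beta$.** No row has type b. Let $\Lambda=\{d(x_r): r\text{ has type a}\}$. Each member is forbidden and has an a-run, so its colouring has at least $N/3$ b-rows in the group. More than $N/3-N/12$ of these rows have type a, and the member contradicts their situations.

**The set $F_s$.** Every group has at least $5N/12$ rows of type a or at least $5N/12$ rows of type b.

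Suppose first that each block has a group with at least $5N/12$ rows of type a. Let $\Lambda=\{d(x_r): r\text{ has type a}\}$. Each member is forbidden and has an a-run, so under its colouring some block has no a-rich group. In that block, more than $5N/12-N/3=N/12$ rows of type a are b-rows. The member contradicts their situations.

Otherwise, in some block, every group has at least $5N/12$ rows of type b. Let $\Lambda$ contain one situation with a b-run from each row of type b in this block. Each member is forbidden, so under its colouring some group of the block is not b-rich. More than $N/12$ rows of type b in that group are then a-rows. The member contradicts their situations in $\Lambda$. ∎

## 6. Proof of Theorem 1

In both games we expand every router by Lemma 6. Each tree vertex $v$ gets its own player, with target $T_v$. The cell players have the targets (T1)–(T5).

### Reachability

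Use $G_2(N)$, with $F_s$ at $s$, with $F_\alpha$ at both routers $\alpha$, and with $F_\beta$ at all six routers $\beta_j$. All players have reachability objectives.

Suppose there is a positional NE. By Lemma 6, no router on its play has a forbidden situation. At $s$, this leaves two possibilities.

- The run is an a-run, and each block has an a-rich group. The token then reaches a router $\alpha$. Every visited router $\alpha$ has an a-run, which leads to the other router $\alpha$. So the play has no b-edge.
- The run is a b-run, in a block whose groups are all b-rich. The token then reaches a router $\beta_j$ of that block. Every visited router $\beta_j$ of the block has a b-run, which leads to $\beta_{j+1}$. So the play has no a-edge.

In both cases the play is monochromatic, contrary to Lemma 4(b). ∎

### Büchi

Use $G_1(N)$, with $F_\alpha$ at $\alpha$ and $F'_\beta$ at $\beta_1,\beta_2$. All players have Büchi objectives.

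For each vertex $v$ in the trees of $\beta_1$ and $\beta_2$, enlarge the target by some *extra edges*. These are the closing edges of all rows that contain no cell $z_d$ with $d\in S_v$.

Fix a profile, and let $C$ be the cycle of its play. By Lemma 4(a), we may assume that $C$ is not monochromatic. We find a profitable deviation.

**Case 1: $C$ avoids $\alpha$.** Then $C$ contains both $\beta_1$ and $\beta_2$, and has no closing edge. Since it has an a-edge, some $\beta_j$ has a mixed run. Its situation $d$ is forbidden.

Let $v$ be given by Lemma 6. This player loses, because $C$ contains neither an edge of $T_v$ nor an extra edge. Let him switch as in the lemma.

If the new cycle contains $\beta_j$, it contains the new passage, and $v$ wins. Otherwise it also avoids $\beta_{3-j}$, whose passage still ends at $\beta_j$. The new cycle is then the passage of $\alpha$ through an a-row $r\in R_d$.

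This row is not the row of $z_d$, because the run of $d$ is mixed. By (K1), it is not the row of any other member of $S_v$. Its closing edge is therefore an extra edge, and again $v$ wins.

**Case 2: $C$ contains $\alpha$.** The run of $\alpha$ is not an a-run, since otherwise $C$ would be monochromatic. So $C$ enters $\alpha$ by an a-run of some $\beta_j$.

If group $j$ is a-rich, the situation of $\alpha$ is forbidden. If it is b-rich, the situation of $\beta_j$ is forbidden. Let $\rho\in\{\alpha,\beta_j\}$ have a forbidden situation $d$, and let $v$ be given by Lemma 6.

This player loses. Indeed, $C$ has no edge of $T_v$. If $\rho=\beta_j$, the only closing edge on $C$ belongs to the row of $z_d$, so it is not an extra edge.

Let $v$ switch as in the lemma. The passages of the other routers are unchanged. From any router on $C$ other than $\rho$, they lead along $C$ to $\rho$. The only router that can lie outside $C$ is $\beta_{3-j}$, and its passage ends at $\alpha$ or $\beta_j$, both of which are on $C$. Hence the new cycle contains $\rho$ and its new passage, and $v$ wins. ∎

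## 7. Proof of Corollary 3

**(a)** For membership in NP, guess a profile. Whether a losing player can win against the other players' fixed choices is decided by graph search.

For hardness, we reduce from the following NP-complete problem [5]: given a digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$, are there vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$?

Delete the edges leaving $t_1$ and $t_2$. Add $e_1=(t_1,s_2)$ and $e_2=(t_2,s_1)$, and put a loop at every sink. The two paths exist exactly when some simple cycle contains both $e_1$ and $e_2$.

Let $\Gamma$ be the appropriate fixed game from Theorem 1. Add two players $P_1,P_2$, owning new vertices $p_1,p_2$ respectively, and start at $p_1$. Add the edges $p_1\to p_2\to s_1$ and an edge from each $p_i$ to the start of $\Gamma$. Give all of $D$ to $P_1$. The target of $P_i$ consists of $e_i$ and all edges of $\Gamma$.

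The play of a positional NE cannot enter $\Gamma$, since a player of $\Gamma$ would then deviate. So it visits $p_1$, $p_2$ and $s_1$. Each $P_i$ could win by entering $\Gamma$, so both must win already. The play therefore uses $e_1$ and $e_2$. Since $e_2$ returns to $s_1$, these edges lie on one simple cycle.

Conversely, following such a cycle gives a NE. Both $P_i$ win, and no other player owns a vertex of the play.

**(b)** In the reachability game of Theorem 1, let a player's cost be the number of steps until his target is reached, or $\infty$ if it is never reached. Any deviation that turns a loss into a win lowers this cost. ∎

## 8. The same idea in its original direction

In a *positive two-person shortest path game*, a finite digraph has vertex set $V=V_1\sqcup V_2\sqcup\{t\}$, start $s$ and terminal $t$. Player $i$ moves at $V_i$ and pays $r_i(e)>0$ for every edge $e$ of the play. An infinite play costs $\infty$ to both players.

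The *bi-shortest path conjecture* [2, 7] asserts that, if $t$ is reachable from $s$, some positional NE reaches $t$. This is known for symmetric digraphs [3] and when one player can force the play to $t$ [2]. The general case is left open in [2].

**Theorem 8.** *The bi-shortest path conjecture is true, and such an equilibrium can be found in polynomial time.*

As in [3], we divide the graph into layers and punish a deviator by sending him back, away from the terminal. Within a layer we use the min–max version of Dijkstra's algorithm [11]. The final verification by potentials follows [2]. The new step uses each player's computation to restart the other's.

*Proof.* Delete the vertices that cannot reach $t$, since moving to them is never profitable. Throughout, $j$ denotes $3-i$.

We grow sets $S_1,S_2$ and functions $\varphi_i:S_i\to\mathbb R$, starting with $S_i=\{t\}$ and $\varphi_i(t)=0$. For an edge $e$ with head $w\in S_i$, write $c_i(e)=r_i(e)+\varphi_i(w)$. A vertex $u\notin S_i$ is an *$i$-candidate* in either of two cases.

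- It lies in $V_i$ and has an edge into $S_i$. Its *key* is the minimum of $c_i$ over these edges.
- It lies in $V_j$ and all its edges lead into $S_i$. Its *key* is the maximum of $c_i$ over these edges.

**Ordinary step.** If there is an $i$-candidate for some $i$, add one with least key to $S_i$. Call it $u$, and let $\varphi_i(u)$ be its key. Name an edge attaining the key $e(u)$ if $u\in V_i$, and $f(u)$ if $u\in V_j$.

**Restart step.** Suppose there are no candidates for either player. If $S_1=S_2$, then no edge enters this set from outside. It therefore equals $V$, and we stop.

Otherwise choose $i$ with $S_j\not\subseteq S_i$, and take $u\in S_j\setminus S_i$ with least $\varphi_j(u)$. Both kinds of step ensure that every vertex of $S_j\setminus\{t\}$ has an edge to a vertex of $S_j$ with smaller $\varphi_j$. For $u$, every such edge enters $S_i$.

Since $u$ is not an $i$-candidate, it lies in $V_j$. Thus $e(u)$ is already defined, and it enters $S_i$. For the same reason, $u$ has an edge with head outside $S_i$; call it $f(u)$. Add $u$ to $S_i$ with

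$$\varphi_i(u)=r_i(e(u))+\max_{w\in S_i\setminus\{u\}}\varphi_i(w).$$

**Properties of the output.** The process stops after at most $2|V|$ steps. Vertices enter $S_i$ in nondecreasing order of $\varphi_i$. Indeed, ordinary steps take a least key, restarts exceed all earlier values and occur only when there are no candidates, and every new or changed key exceeds the value just assigned.

Consequently, for both $i$:

1. $c_i(e(u))\le\varphi_i(u)$ for every $u\ne t$.
2. $c_i(e)\ge\varphi_i(u)$ for every edge $e$ leaving a vertex $u\in V_i$.
3. $c_i(f(u))\ge\varphi_i(u)$ for every $u\in V_j$.

Property 1 is immediate from the two steps. In properties 2 and 3, either the edge was used in computing the key of $u$, or its head entered $S_i$ no earlier than $u$. The inequality follows in both cases.

**The equilibrium.** By property 1, following the edges $e(u)$ from $s$ strictly decreases $\varphi_1$. This gives a path $p$ to $t$. Use $e(u)$ at the vertices of $p$ and $f(u)$ at all other vertices.

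For an edge $e$ leaving $u$, put $\bar r_i(e)=c_i(e)-\varphi_i(u)$. Replacing $r_i$ by $\bar r_i$ shifts the costs of all $s$–$t$ paths by the same constant.

A best response of player $i$ yields a simple $s$–$t$ path $p'$. By properties 2 and 3, the edges of $p'\setminus p$ have $\bar r_i\ge0$. By property 1, the edges of $p$ have $\bar r_i\le0$. Hence

$$\bar r_i(p')\ge\bar r_i(p'\cap p)\ge\bar r_i(p),$$

and the profile is a NE. ∎

## References

1. M. Alluwaym, J. C. A. Main, S. Schewe. Simple Nash equilibria for qualitative multiplayer games. arXiv:2607.07151, 2026.
2. E. Boros, K. Elbassioni, V. Gurvich, M. Vyalyi. Two-person positive shortest path games have Nash equilibria in pure stationary strategies. arXiv:2410.09257, 2024.
3. E. Boros, P. G. Franciosa, V. Gurvich, M. Vyalyi. Deterministic $n$-person shortest path and terminal games on symmetric digraphs have Nash equilibria in pure stationary strategies. arXiv:2202.11554, 2022.
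4. E. Boros, V. Gurvich, M. Milanič, V. Oudalov, J. Vičič. A three-person deterministic graphical game without Nash equilibria. *Discrete Appl. Math.* 243, 2018.
5. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.* 10, 1980.
6. E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.
7. V. Gurvich. On Nash-solvability of finite $n$-person shortest path games; bi-shortest path conjecture. arXiv:2111.07177, 2021.
8. V. Gurvich, V. Oudalov. On Nash-solvability in pure stationary strategies of the deterministic $n$-person games with perfect information and mean or total effective cost. *Discrete Appl. Math.* 167, 2014.
9. K. A. Hansen, M. Raskin. A stay-in-a-set game without a stationary equilibrium. arXiv:1903.11935, 2019.
10. A. Kehagias. A note on the Nash equilibria of some multi-player reachability/safety games. arXiv:1810.02194, 2018.
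11. L. Khachiyan et al. On short paths interdiction problems: total and node-wise limited interdiction. *Theory Comput. Syst.* 43, 2008.
12. J. Kuipers, J. Flesch, G. Schoenmakers, K. Vrieze. Pure subgame-perfect equilibria in free transition games. *European J. Oper. Res.* 199, 2009.
13. J. C. A. Main. Arena-independent memory bounds for Nash equilibria in reachability games. STACS 2024; extended version arXiv:2310.02142.
14. J. A. Robinson. Automatic deduction with hyper-resolution. *Internat. J. Comput. Math.* 1, 1965.
15. M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. FSTTCS 2006.
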